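\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\ol}{\overline}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
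\title{The smooth and topological slice genera of $2$-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all integers $1\leq a\leq b$ there is a $2$-bridge knot with topological slice genus $a$ and smooth slice genus $b$. In particular, the difference between the two genera is unbounded on alternating knots. The smooth lower bound comes from surfaces in definite $4$-manifolds and an instanton inequality of Daemi and Scaduto. The topological upper bound comes from the Seifert form.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{smooth slice genus} $g_4(K)$ of a knot $K\subseteq S^3$ is the least genus of a smooth, oriented surface in $B^4$ with boundary $K$. Allowing locally flat surfaces gives the \emph{topological slice genus} $\gt(K)$. The two can be far apart, for instance on torus knots~\cite{BFLL} and on divide knots~\cite{Lie}. On alternating knots they are much harder to separate. There the invariants $\tau$, $s$, and $\Upsilon$ are determined by the signature~\cite{OS,Ras,OSS}, and the signature already bounds $\gt$ from below.

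Feller and McCoy~\cite{FM} found the first alternating knots with $g_4\neq\gt$, and further examples appear in~\cite{LM}. Their knots are $2$-bridge, and the two genera differ by one. Whether the difference can be arbitrarily large for $2$-bridge knots, or for alternating knots, is a question going back to their paper. We know of no alternating knot for which the difference has been shown to exceed one. We answer the question by showing that, once $\gt$ is nonzero, the only relation between the two genera is the obvious one.

\begin{theorem}\label{thm:main}
For all integers $1\leq a\leq b$ there exists a $2$-bridge knot $K$ with $\gt(K)=a$ and $g_4(K)=b$.
\end{theorem}

To describe the examples, let $\bx=(x_1,\dots,x_\ell)$ be a \emph{word}, i.e.\ a finite sequence of integers. Let $F(\bx)$ be the linear plumbing of $\ell$ unknotted annuli with framings $-x_1,\dots,-x_\ell$, and let $L(\bx):=\partial F(\bx)$. For even $\ell$, this is the $2$-bridge knot (possibly trivial) with continued fraction $2x_1-1/(2x_2-1/(\cdots-1/2x_\ell))$. For example, $L(1,1)$ is the right-handed trefoil. The following explicit family shows that the gap can be a definite proportion of the Seifert genus.

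\begin{theorem}\label{thm:family}
Let $r\geq 3$ and $k\geq 1$ be odd, let $m=r^2$, and let
\[
K=L(\underbrace{m,\dots,m}_{2k},\underbrace{-m^2,-1,\dots,-m^2,-1}_{2k}).
\]
Then $K$ has Seifert genus $2k$, trivial signature function, and $\gt(K)=1$, while for all $N\geq 1$
\[
g_4(\#^N K)\geq \frac{m-4}{2m-4}\,Nk.
\]
\end{theorem}

Our strategy has parallels with the work of Kjuchukova, Miller, Ray, and Sakall{\i} on $\CP^2$-slicing numbers~\cite{KMRS}. They view crossing changes as a source of surfaces in definite $4$-manifolds. In the smooth category they obstruct such surfaces by gauge theory, extending work of Owens~\cite{Owe}. In the topological category they construct them by using the Seifert form to reach a knot with Alexander polynomial one. Our bounds on the slice genus likewise use gauge theory and the Seifert form.

\subsection{Surfaces in definite $4$-manifolds}
Let $g_-(K)$ be the least genus of a smooth, null-homologous surface bounded by $K$ in a punctured $\#^p\CPbar$, minimized over all $p\geq 0$. Then $g_-(K)\leq g_4(K)$, and $g_-(K)=0$ exactly when $K$ is negatively slice in the sense of~\cite{KMRS}.

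\begin{theorem}\label{thm:lower}
Let $n,k\geq 1$, and let $J=L(x_1,\dots,x_{2k})$ with $x_i\geq 2n$ for all $i$. Suppose that a knot $K$ can be turned into $J$ by $s$ negative to positive crossing changes. Then for all $N\geq 1$
\[
g_-(\#^N K)\geq N\Big(k-\frac{2n+1}{4n-2}\,s\Big).
\]
\end{theorem}

The obstructions in~\cite{FM,KMRS} apply Donaldson's diagonalization theorem to a double branched cover. For a surface of genus $g$ in $B^4$, this cover is definite only if $2g=|\sigma(K)|$, so that argument improves on the signature bound by at most one. We use instead the invariant $\Gamma$ of Daemi and Scaduto~\cite{DS}, which needs only the ambient manifold to be definite. They computed $\Gamma$ for connected sums of double twist knots in order to bound clasp numbers. The new step is a cobordism from $J$ to such a connected sum along which their inequality loses nothing (Lemma~\ref{lem:split}).

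\subsection{Locally flat surfaces}
Fix a positive integer $m$ and integers $y_1,y_2,\dots$. For $k\geq 1$ consider the following words of length $2k-1$:
\[
\bw_k:=(m,y_1,m,\dots,m,y_{k-1},m),\qquad
\bw_k':=(-1,-my_{k-1},-1,\dots,-1,-my_1,-1).
\]
For a word $\bu$ of positive even length, set
\[
K_k(\bu):=L(\bw_k,\bu,\bw_k').
\]

\begin{theorem}\label{thm:upper}
Suppose that $m$ is a square and that $\bu$ has length $2a\geq 2$. Then $\gt(K_k(\bu))\leq a$ for all $k\geq 1$.
\end{theorem}

The point of this family is that $\bw_k$ and $\bw'_k$ cancel algebraically, although they differ geometrically. The word $\bw_k'$ can be removed by only $k$ crossing changes, and then Theorem~\ref{thm:lower} applies to what is left.

\subsection{Some open questions}
Theorem~\ref{thm:main} does not cover the pairs $(a,b)$ with $a=0<b$, and our methods do not reach them. The surfaces from Theorem~\ref{thm:upper} ultimately rely on knots with Alexander polynomial one, and no nontrivial alternating knot has this polynomial. So we do not settle the following well-known question.

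\begin{problem}
Is there an alternating knot that is topologically but not smoothly slice?
\end{problem}

As $r$ grows, the lower bound in Theorem~\ref{thm:family} approaches a quarter of the Seifert genus.

\begin{problem}
Among $2$-bridge knots with $\gt=1$ and large Seifert genus $g$, how large can $g_4/g$ be?
\end{problem}

\subsection*{Outline}
Section~\ref{sec:background} collects facts about plumbings and states the two main results that we quote. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:compare} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:family}.

\subsection*{Conventions}
Surfaces are compact, connected, and oriented. The right-handed trefoil has signature $-2$ and bounds a disk in $B^4$ with one positive double point. We write $\Lambda:=\Z[t^{\pm1}]$, with involution $\ol{t}=t^{-1}$, and $z:=t^{1/2}-t^{-1/2}$. Thus $(1-t)(1-t^{-1})=-z^2$.

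\section{Background and elementary observations}\label{sec:background}

We use two classical facts that hold in the topological category. First, $|\sigma(K)|\leq 2\gt(K)$. Second, normalize the Alexander polynomial so that it is symmetric and $\Delta_K(1)=1$. If $\gt(K)=0$, then $\Delta_K(-1)$ is a perfect square, by the Fox--Milnor condition.

\subsection{Linear plumbings}
See~\cite[Chapter~12]{BZ} for the description of $L(\bx)$ as a $4$-plat, with a twist region of $2|x_i|$ crossings for each entry. The cores of the annuli give a Seifert matrix $V$ for $F(\bx)$ with $V_{ii}=-x_i$, $V_{i,i+1}=1$, and all other entries zero. We call two knots \emph{adjacent} if they can be written as $L(\bx)$ and $L(\bx')$, where $\bx$ and $\bx'$ differ in a single entry.

\begin{lemma}\label{lem:moves}
The following hold for words of even length.
\begin{enumerate}
\item $L(\dots,x,0,y,\dots)=L(\dots,x+y,\dots)$ and $L(\bx,x,0)=L(\bx)$.
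\item Raising an entry by one is a negative to positive crossing change.
\item Adjacent knots are related by a smooth cobordism of genus one. Hence their values of $g_4$ differ by at most one, and so do their values of $\gt$.
\item If no $x_i$ is zero, then $L(x_1,\dots,x_{2k})$ has Seifert genus $k$ and signature $-\sum_i\sgn(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) can be read off the $4$-plat diagram. For (3), cut the annulus in question along a transverse arc that misses the plumbing squares. The resulting surface does not depend on the framing of that annulus. So both knots are one oriented saddle move away from the same $2$-component link.

For (4), the genus is $k$ because $\det V\neq 0$. The pivots of $V+V^T$ are $p_1=-2x_1$ and $p_i=-2x_i-1/p_{i-1}$. By induction $|p_i|>1$ and $\sgn(p_i)=-\sgn(x_i)$.
\end{proof}

\subsection{Continuants and the Blanchfield pairing}
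Define $\nabla(\bx)\in\Z[z]$ by $\nabla(\emptyset)=1$, $\nabla(x_1)=x_1z$, and
\begin{equation}\label{eq:rec}
\nabla(x_1,\dots,x_\ell)=x_\ell z\,\nabla(x_1,\dots,x_{\ell-1})+\nabla(x_1,\dots,x_{\ell-2}).
\end{equation}
This is the continuant of $x_1z,\dots,x_\ell z$. By Euler's rule, it is the sum of all monomials obtained from $\prod_i(x_iz)$ by deleting disjoint pairs of neighboring factors. In particular, it is even or odd in $z$ according to the parity of $\ell$, and it is unchanged by reversing the word. Writing $\nabla_{i,j}:=\nabla(x_i,\dots,x_j)$, we have the standard identities
\begin{align}
\nabla_{1,\ell}&=\nabla_{1,j}\nabla_{j+1,\ell}+\nabla_{1,j-1}\nabla_{j+2,\ell},\label{eq:concat}\\
(-1)^\ell&=\nabla_{1,\ell}\nabla_{2,\ell-1}-\nabla_{1,\ell-1}\nabla_{2,\ell}.\label{eq:det}
\end{align}

\begin{lemma}\label{lem:bl}
Let $\ell$ be even. The knot $L(x_1,\dots,x_\ell)$ has Alexander polynomial $\Delta=\nabla_{1,\ell}$, and its Alexander module is isomorphic to $\Lambda/(\Delta)$. For each $j$ the module has an element $e_j$ with Blanchfield self-pairing
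\[
\Bl(e_j,e_j)=z\,\nabla_{1,j-1}\nabla_{j+1,\ell}/\Delta\ \in\ \mathbb{Q}(t)/\Lambda.
\]
\end{lemma}

\begin{proof}
The module is presented by $tV-V^T$, and the pairing has matrix $(t-1)(V-tV^T)^{-1}$ on the generators $e_1,\dots,e_\ell$; see~\cite{FP}. The presentation matrix is tridiagonal, and its entries next to the diagonal are units. So we may eliminate all generators but one.

The matrix $H:=(1-t^{-1})(V-tV^T)$ is tridiagonal with $H_{ii}=x_iz^2$ and $H_{i,i+1}H_{i+1,i}=-z^2$. By~\eqref{eq:rec}, its principal minor on the indices $i,\dots,j$ is $z^{j-i+1}\nabla_{i,j}$. This gives $\Delta$. The matrix of the pairing is $z^2H^{-1}$, so the last claim follows from Cramer's rule.
\end{proof}

A Hermitian $n\times n$ matrix $A$ over $\Lambda$ with $\det A\neq0$ \emph{presents} the pairing $(v,w)\mapsto\ol{v}^TA^{-1}w$ on $\Lambda^n/A\Lambda^n$. The following result of Feller and Lewark builds on work of Borodzik and Friedl~\cite{BF}, and on Freedman's theorem that knots with Alexander polynomial one are topologically slice~\cite[Theorem~11.7B]{FQ}.

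\begin{theorem}[{\cite[Theorem~1.1]{FL}}]\label{thm:FL}
Suppose that the Blanchfield pairing of $K$ is presented by a Hermitian $2g\times 2g$ matrix $A(t)$ such that $A(1)$ has signature zero. Then changing $g$ positive and $g$ negative crossings turns $K$ into a knot with Alexander polynomial one, and $\gt(K)\leq g$.
\end{theorem}

\subsection{The invariant $\Gamma$}
Daemi and Scaduto associate to each knot $J$ a function $\Gamma_J\colon\Z\to[0,\infty]$, using the Chern--Simons filtration on equivariant singular instanton homology. We use the version with local coefficients in $\Z[T^{\pm1}]$, and we need only two of its properties. Let $D_n:=L(n,n)$ for $n\geq 1$. This is the double twist knot with signature $-2$ that is called $D_{n,n}$ in~\cite{DS}.

\begin{theorem}[Daemi--Scaduto~\cite{DS}]\label{thm:DS}
\leavevmode
\begin{enumerate}
\item Suppose that $J$ bounds a smooth, normally immersed, null-homologous surface in a punctured $\#^p\CPbar$, with genus $g$ and with $s$ positive double points. If $i:=-\frac12\sigma(J)-g\geq 0$, then $\Gamma_J(i)\leq s/2$.
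\item For $1\leq i\leq\ell$ we have
\[
\Gamma_{\#^\ell D_n}(i)=i\,\frac{(2n-1)^2}{4n^2-1}=i\,\frac{2n-1}{2n+1}.
\]
\end{enumerate}
\end{theorem}

Item (1) is the cobordism inequality~\cite[Proposition~4.33]{DS}, applied to a cobordism starting at the unknot $U$, for which $\Gamma_U(0)=0$. Since the surface is null-homologous, its homological self-intersection vanishes, and the only reducible of minimal energy is the flat one. The term $s/2$ arises from blowing up the positive double points.

Item (2) is~\cite[Corollary~3.24]{DS}. It reflects the fact that the complex of $D_n$ is locally equivalent to a complex with a single irreducible generator, at filtration level $(2n-1)/(2n+1)$.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:lower}}{Proof of the lower bound}}\label{sec:lower}

Extending a surface by a cobordism of genus $h$ lowers the integer $i$ in Theorem~\ref{thm:DS}(1), unless the signature drops by the full $2h$. We now construct cobordisms with this property. Saddle moves were used to break $2$-bridge knots into connected sums in~\cite{BKLMR}. Here it is important to cut a Seifert surface that does not have minimal genus.

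\begin{lemma}\label{lem:split}
Let $n,k\geq1$, and let $J_0=L(n,2n,\dots,2n,n)$, where the word has length $2k$. There is a smooth cobordism of genus $k-1$ in $S^3\times[0,1]$ from $J_0$ to $\#^{2k-1}D_n$.
\end{lemma}

\begin{proof}
Consider the word
\[
\bx=(n,n,0,n,n,0,\dots,0,n,n),
\]
made of $2k-1$ pairs $(n,n)$ separated by $2k-2$ zeros. By Lemma~\ref{lem:moves}(1) we have $L(\bx)=J_0$. So $F(\bx)$ is a Seifert surface for $J_0$ of genus $3k-2$.

An annulus with entry zero is the union of two plumbing squares and two bands. The parts of the plumbing before and after it lie in disjoint balls, each of which meets the annulus only in a plumbing square. Cutting one of the two bands therefore leaves the boundary connected sum of these two parts.

Make such a cut for each zero. This gives a subsurface $F'\subseteq F(\bx)$ that is a boundary connected sum of $2k-1$ copies of $F(n,n)$. It has genus $2k-1$ and boundary $\#^{2k-1}D_n$. Shrink $F'$ into the interior of $F(\bx)$. Its complement is a connected surface of genus $(3k-2)-(2k-1)=k-1$, and pushing this into $S^3\times[0,1]$ gives the cobordism.
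\end{proof}

\begin{remark}
The signature drops from $-2k$ to $-2(2k-1)$, that is, by twice the genus of the cobordism. Equivalently, the double cover of $S^3\times[0,1]$ branched along the cobordism is negative definite.
\end{remark}

We recall the statement to be proved.

\begin{restated}{thm:lower}
Let $n,k\geq 1$, and let $J=L(x_1,\dots,x_{2k})$ with $x_i\geq 2n$ for all $i$. Suppose that a knot $K$ can be turned into $J$ by $s$ negative to positive crossing changes. Then for all $N\geq 1$
\[
g_-(\#^N K)\geq N\Big(k-\frac{2n+1}{4n-2}\,s\Big).
\]
\end{restated}

\begin{proof}
Let $\#^NK$ bound a smooth, null-homologous surface of genus $g$ in a punctured $\#^p\CPbar$. We extend this surface through three collars, working on each of the $N$ summands.

First attach the trace of the given crossing changes. The boundary becomes $\#^NJ$, and the surface acquires $Ns$ positive double points.

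Next lower the entries of each copy of $J$ until it becomes the knot $J_0$ of Lemma~\ref{lem:split}. By Lemma~\ref{lem:moves}(2) these are positive to negative crossing changes, so their trace has only negative double points. As in~\cite[Section~2]{KMRS}, remove each of them by blowing up with a copy of $\CPbar$. The genus is unchanged and the surface stays null-homologous.

Finally attach the cobordism of Lemma~\ref{lem:split} to each summand. We conclude that the knot $D:=\#^{N(2k-1)}D_n$ bounds a null-homologous immersed surface in a punctured $\#^{p'}\CPbar$, with genus $g+N(k-1)$ and with $Ns$ positive double points. The integer in Theorem~\ref{thm:DS}(1) is
\[
i=N(2k-1)-g-N(k-1)=Nk-g.
\]
If $i\leq 0$, then $g\geq Nk$ and we are done. Otherwise $1\leq i\leq N(2k-1)$, and the two parts of Theorem~\ref{thm:DS} give
\[
(Nk-g)\,\frac{2n-1}{2n+1}=\Gamma_D(i)\leq\frac{Ns}{2}.
\]
Solving for $g$ completes the proof.
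\end{proof}

\begin{corollary}\label{cor:lower}
Let $n\geq 1$. Suppose that $m$, all the $y_i$, and all entries of $\bu$ are at least $2n$. Then
\[
g_4(\#^NK_k(\bu))\geq\frac{2n-3}{4n-2}\,Nk.
\]
\end{corollary}

\begin{proof}
The last entry of $(\bw_k,\bu,\bw_k')$ is $-1$. Raising it to $0$ is a negative to positive crossing change, and it deletes the last two entries by Lemma~\ref{lem:moves}(1). Doing this $k$ times deletes all of $\bw'_k$ together with the last entry of $\bu$. The remaining word has length at least $2k$, and its entries are at least $2n$. Apply Theorem~\ref{thm:lower} with $s=k$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:upper}}{Proof of the upper bound}}\label{sec:upper}

\begin{restated}{thm:upper}
Suppose that $m$ is a square and that $\bu$ has length $2a\geq 2$. Then $\gt(K_k(\bu))\leq a$ for all $k\geq 1$.
\end{restated}

\begin{proof}
If $a\geq2$, replace the second entry of $\bu$ by zero. By Lemma~\ref{lem:moves}(1) and (3), this shortens $\bu$ by two and changes $\gt$ by at most one. So by induction we may assume that $\bu=(c,d)$. Write $m=r^2$ and $h:=mc+d$.

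\begin{step}
The Alexander polynomial.
\end{step}

Define $P_0,Q\in\Z[z^2]$ by
\[
P_0:=\nabla(1,my_1,\dots,1,my_{k-1}),\qquad zQ:=\nabla(1,my_1,\dots,1,my_{k-1},1).
\]
In each monomial of Euler's rule, the indices of the remaining factors alternate in parity, starting with an odd index. So if we multiply the entries in odd positions by $m$ and divide the others by $m$, then $\nabla$ is unchanged for a word of even length, and is multiplied by $m$ for a word of odd length. Hence $\nabla(\bw_k)=mzQ$, and $\bw_k$ with its last entry removed has continuant $P_0$. By reversal and change of sign, $\nabla(\bw'_k)=-zQ$, and $\bw_k'$ with its first entry removed has continuant $P_0$.

Set $P:=\nabla(\bw_k,c)$. By~\eqref{eq:rec},
\[
P=P_0+mcz^2Q,\qquad \nabla(d,\bw'_k)=P_0-dz^2Q=P-hz^2Q.
\]
By~\eqref{eq:concat}, the Alexander polynomial of $K_k(c,d)$ is
\begin{equation}\label{eq:alex}
\Delta=P^2-hz^2PQ-mz^2Q^2.
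\end{equation}

\begin{step}
The Blanchfield pairing.
\end{step}

Applying~\eqref{eq:det} to the word $(\bw_k,c)$ gives $R,S\in\Z[z^2]$ with
\begin{equation}\label{eq:bezout}
PS-mz^2QR=1.
\end{equation}
Thus $\Delta\equiv-mz^2Q^2$ is invertible modulo $P$, and $\Delta\equiv P^2$ is invertible modulo $z^2Q$. It follows that $P$, $Q$, and $1-t$ are all units in $\Lambda/(\Delta)$.

The entry $d$ is in position $j=2k+1$, and Lemma~\ref{lem:bl} gives
\[
\Bl(e_j,e_j)=-z^2PQ/\Delta.
\]
The Alexander module is $\Lambda/(\Delta)$ and the numerator is a unit modulo $\Delta$, so $e_j$ is a generator. Then $e:=(1-t)^{-1}e_j$ is also a generator, and
\begin{equation}\label{eq:pairing}
\Bl(e,e)=PQ/\Delta.
\end{equation}

\begin{step}
A presentation of size two.
\end{step}

Let $X:=P+r(1-t)Q$, and consider the Hermitian matrix
\[
A:=\begin{bmatrix}(r-h)z^2& X\\ \ol{X}&-PQ\end{bmatrix}.
\]
Since $m=r^2$, we have $X\ol{X}=P^2-rz^2PQ-mz^2Q^2$. Therefore
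\[
\det A=(h-r)z^2PQ-X\ol{X}=-\Delta,\qquad (A^{-1})_{11}=PQ/\Delta.
\]
Let $f_1,f_2$ be the standard generators of $\Lambda^2/A\Lambda^2$. This module is annihilated by $\Delta$, and it has the relation $PQf_2=Xf_1$. As $PQ$ is a unit modulo $\Delta$, the element $f_1$ generates. Its self-pairing is $PQ/\Delta$, so its annihilator is exactly $(\Delta)$. By~\eqref{eq:pairing}, the map $f_1\mapsto e$ is an isometry, so $A$ presents the Blanchfield pairing.

Finally, $\det A(1)=-1$, so $A(1)$ has signature zero. Theorem~\ref{thm:FL} gives $\gt(K_k(c,d))\leq1$.
\end{proof}

\section{Comparing the topological and smooth slice genera}\label{sec:compare}

We begin with the explicit family.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We have $K=K_k(m,-m^2)$, with $y_i=m$ for all $i$. The Seifert genus is given by Lemma~\ref{lem:moves}(4). The lower bound on $g_4$ is Corollary~\ref{cor:lower} with $2n=m-1$, and $\gt(K)\leq 1$ by Theorem~\ref{thm:upper}.

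Here $h=0$ in~\eqref{eq:alex}, so $\Delta=P^2+m|1-t|^2Q^2$ on the unit circle. There $P$ and $Q$ are real, so $\Delta$ has no zeros on the circle by~\eqref{eq:bezout}. Hence the signature function is trivial.

By Euler's rule, $P$ and $Q$ have constant terms $1$ and $k$ as polynomials in $z^2$. So both are odd at $t=-1$, where $z^2=-4$. Thus $\Delta(-1)=P^2+4mQ^2\equiv5\pmod 8$. This is not a square, so $\gt(K)=1$.
\end{proof}

We now restate and prove the main theorem.

\begin{restated}{thm:main}
For all integers $1\leq a\leq b$ there exists a $2$-bridge knot $K$ with $\gt(K)=a$ and $g_4(K)=b$.
\end{restated}

\begin{proof}
By a \emph{path} we mean a finite sequence of knots with $\gt=a$ in which consecutive terms are adjacent. Along a path, $g_4$ changes by at most one at each step, by Lemma~\ref{lem:moves}(3). So it is enough to find paths from a knot with $g_4=a$ to knots with arbitrarily large $g_4$.

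Take $m=9$, $y_1=8$, and $y_i=9$ for $i\geq2$. Corollary~\ref{cor:lower} with $n=4$ gives $g_4(K_k(9,\dots,9))\geq 5k/14$. Changing the entries of the middle word one at a time, we find that
\begin{equation}\label{eq:growth}
g_4(K_k(\bu))\geq \tfrac{5}{14}k-2a
\end{equation}
for every word $\bu$ of length $2a$. All these knots have $\gt\leq a$ by Theorem~\ref{thm:upper}, with equality whenever $\sigma=-2a$. Below we simplify words by Lemma~\ref{lem:moves}(1), using
\[
\bw_{k+1}=(\bw_k,y_k,9),\qquad \bw'_{k+1}=(-1,-9y_k,\bw'_k),
\]
and we compute signatures by Lemma~\ref{lem:moves}(4). The contributions of $\bw_k$ and $\bw_k'$ to the signature cancel.

\begin{case}
$a\geq2$.
\end{case}

Let $\mathcal{K}_k$ be the set of knots $K_k(\bu)$ for which $\bu$ has length $2a$ and positive entries. They all have signature $-2a$. Any two of them are joined by a path, obtained by changing one entry of $\bu$ at a time.

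Let $\bv$ be any word of length $2a-3$ with positive entries. The knot $K_{k+1}(\bv,90,2,1)\in\mathcal{K}_{k+1}$ is adjacent to
\[
K_{k+1}(\bv,90,2,0)=L(\bw_k,y_k,9,\bv,90,1,-9y_k,\bw_k'),
\]
which has signature $-2a$. This knot is in turn adjacent to
\[
K_{k+1}(\bv,90,1,0)=K_k(y_k,9,\bv,90-9y_k)\in\mathcal{K}_k.
\]
So there is a path from $\mathcal{K}_{k+1}$ to $\mathcal{K}_k$ for each $k\geq 1$. Lastly, $K_1(\bv,90,2,1)\in\mathcal{K}_1$ is adjacent to
\[
K_1(\bv,90,2,0)=L(9,\bv,90,1).
\]
This knot has Seifert genus $a$ and signature $-2a$, so it has $\gt=g_4=a$. By~\eqref{eq:growth} we have the required paths.

\begin{case}
$a=1$.
\end{case}

For $k\geq 1$ set
\[
S_k:=K_k(y_k,0),\qquad T_k:=K_k(y_k,9-9y_k)=K_{k+1}(1,0).
\]
The two descriptions of $T_k$ show that consecutive terms of $S_1,T_1,S_2,T_2,\dots$ are adjacent. The knots
\[
S_1=L(9,7),\qquad S_{k+1}=L(\bw_k,y_k,9,8,-9y_k,\bw'_k)
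\]
have signature $-2$. So $\gt(S_k)=1$ for all $k$, and $g_4(S_1)=1$. In view of~\eqref{eq:growth}, it remains to show that no $T_k$ is topologically slice.

Let $P_k$ and $Q_k$ be the values at $z^2=-4$ of the polynomials $P=\nabla(\bw_k,y_k)$ and $Q=\nabla(\bw_k)/9z$. For $T_k$ we have $h=9$ in~\eqref{eq:alex}, so
\[
\Delta_{T_k}(-1)=P_k^2+36P_kQ_k+36Q_k^2.
\]
We have $(P_1,Q_1)=(-287,1)$, and~\eqref{eq:rec} gives
\[
Q_{k+1}=P_k+Q_k,\qquad P_{k+1}=P_k-324\,Q_{k+1}.
\]
Modulo $5$, the initial pair is $(3,1)$, and this linear recursion sends $(3,1)$ to $(2,4)\equiv-(3,1)$. Hence $(P_k,Q_k)\equiv\pm(3,1)$ for all $k$, and
\[
\Delta_{T_k}(-1)\equiv 9+3+1\equiv3\pmod 5.
\]
Since $3$ is not a square modulo $5$, we conclude that $\gt(T_k)=1$.
\end{proof}

\end{document}
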